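\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{sclaim}[theorem]{Subclaim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\prt}{par}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\newcommand{\rest}{{\restriction}}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbK}{\mathbb K}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Covering versus partitioning for weak Borel chromatic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
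The weak Borel chromatic number of a graph $G$ has been defined both as the least size $\cov(G)$ of a cover by independent Borel sets and as the least size $\prt(G)$ of a partition into such sets. We prove that these are different invariants. Each of
\[ \cov(\cM)<\prt(\bbG_0)<\prt(\bbG_1)<\prt(E_0)<2^{\aleph_0}, \]
\[ \cov(\cM)<\cov(\bbG_0)<\cov(\bbG_1)<\cov(E_0)<\prt(\bbG_0) \]
holds in a ccc extension, with arbitrary regular values. We also show that $\cov(\bbG_0)<\prt(\bbG_0)$ in the model of Po\'or and Shelah. This answers their questions on partitions.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Kechris, Solecki and Todor\v{c}evi\'c \cite{KST} found a graph $\bbG_0$ that maps homomorphically into every analytic graph without a countable Borel coloring. Geschke \cite{Ges} measured the failure of countable colorability by the \emph{weak Borel chromatic number}: the least size $\prt(G)$ of a partition of the vertex set into $G$-independent Borel sets. Later work uses the least size $\cov(G)$ of a cover by such sets. The two numbers agree when $\cov(G)\le\aleph_1$, and hence for all graphs when $2^{\aleph_0}\le\aleph_2$.

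Geschke showed that the continuum can be large while $\prt(G)\le\aleph_1$ for all locally countable $F_\sigma$ graphs. Gaspar and Geschke \cite{GG} used iterated tree forcings to separate the invariants of $\bbG_0$, of the Hamming graph $\bbG_1$ and of $E_0$, two at a time; see also \cite{Zap,BG}. In those separating models the continuum is $\aleph_2$, so the choice of definition is immaterial. Po\'or and Shelah \cite{PS} then obtained
\[ \aleph_1=\cov(\cM)=\mathfrak d<\cov(\bbG_0)<\cov(\bbG_1)<\cov(E_0)<2^{\aleph_0} \]
with a countable support product. Their covers are not disjoint, so the theorem gives no nontrivial upper bound for Geschke's invariant. They posed the following questions.
\begin{itemize}
\item[(Q1)] Does $\prt(\bbG_0)=\cov(\bbG_0)$ hold in their model?
\item[(Q2)] Is $\cov(\cM)<\cov(\bbG_0)=\prt(\bbG_0)<2^{\aleph_0}$ consistent?
\item[(Q3)] What happens for $\bbG_1$ and $E_0$?
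\end{itemize}

Theorem \ref{main} answers (Q2) positively for all three graphs at once, and also shows that each partition number can exceed its covering number. It realizes every assignment of regular values to $\cov(\cM)$, the six invariants and $2^{\aleph_0}$ that respects the elementary ZFC restrictions and in which each $\prt(G)$ is either $\cov(G)$ or $2^{\aleph_0}$. Theorem \ref{product} answers (Q1) negatively. We do not determine whether $\prt(G)$ can lie strictly between these two extremes.

The main construction is a finite support iteration whose coordinates are indexed by three linear orders. The cofinalities of the orders become the covering numbers. Well-orders allow us to make the covers disjoint, while a saturated order rules out all small partitions. The lower bounds come from a recurrence property of automorphisms of the iteration (Claim \ref{rec}).

Several ingredients have antecedents. The iterands combine Geschke's generic independent sets with the partition forcing of A.~Miller \cite{Mil}, used by Brian and Miller \cite{BM} and by Brian \cite{Bri} to control the sizes of Borel partitions. Automorphisms of an iteration were used to preserve splitting families in \cite{GKMS}. Claim \ref{nopar} adapts the averaging of names from Shelah's proof of the consistency of $\mathfrak d<\mathfrak a$ \cite{Sh}. Cycles and cliques distinguish the three graphs in \cite{GG,Zap} as well. The parity map in Section \ref{sprod} is the usual one by which Silver forcing adds a splitting real.

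\section{Preliminaries, notations}

A graph is a symmetric irreflexive relation on a Polish space. An equivalence relation is regarded as a graph by deleting the diagonal. We have $\cov(G)\le\prt(G)\le2^{\aleph_0}$. If $\cov(G)\le\aleph_1$, then subtracting from each member of a cover its predecessors shows that $\prt(G)=\cov(G)$. If there is a Borel homomorphism from $G$ to $G'$, then taking preimages gives $\cov(G)\le\cov(G')$ and $\prt(G)\le\prt(G')$.

For $u\in2^{<\omega}$ let $[u]=\{x\in2^\omega:u\subseteq x\}$. For $F\subseteq2^\omega$ let $F\rest n=\{x\rest n:x\in F\}$ and $[F\rest n]=\bigcup_{u\in F\rest n}[u]$. If $e\subseteq\omega$ is finite and $x$ is a finite or infinite binary sequence, $x+e$ is obtained by flipping the digits of $x$ whose positions lie in $e$.

Stronger conditions are smaller. An automorphism $\pi$ of a forcing acts on names, and $p\Vdash\psi(\tau)$ iff $\pi p\Vdash\psi(\pi\tau)$. Borel sets and functions are reinterpreted in extensions by their codes.

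\section{The forcing construction}

Fix $\mathfrak s_n\in2^n$ $(n<\omega)$ such that every finite binary sequence is extended by some $\mathfrak s_n$.

\begin{definition}
Distinct $x,y\in2^\omega$ are adjacent
\begin{itemize}
\item in $H_0=\bbG_0$, if $y=x+\{n\}$ for some $n$ with $\mathfrak s_n\subseteq x$;
\item in $H_1=\bbG_1$, if $y=x+\{n\}$ for some $n$;
\item in $H_2=E_0$, if $y=x+e$ for some finite $e$.
\end{itemize}
Let $E_\infty$ be the orbit equivalence relation of the shift action of the free group $F_2$ on $2^{F_2}$, a space we identify with $2^\omega$. Put $H_0^+=H_0$, $H_1^+=H_1$ and $H_2^+=E_\infty$.
\end{definition}

All these graphs are $F_\sigma$ and have countable connected components, and $H_0\subseteq H_1\subseteq H_2$. The graphs $\bbG_0,\bbG_1$ are closed in the complement of the diagonal. The graph $\bbG_1$ has a (non-Borel) $2$-coloring, by the parity of the distance from a chosen point in each component.

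\begin{fact}\label{known}\
\begin{enumerate}
\item \cite{KST} $\bbG_0$ is acyclic, its independent Borel sets are meager, and it has a continuous homomorphism into every analytic graph without a countable Borel coloring.
\item \cite{HKL,DJK} There is an injective Borel reduction of $E_0$ to every non-smooth Borel equivalence relation, and of every countable Borel equivalence relation to $E_\infty$.
\item Every locally countable analytic graph is contained in a countable Borel equivalence relation, by the first reflection theorem and the Lusin--Novikov theorem \cite{Kec}.
\end{enumerate}
\end{fact}

\begin{theorem}\label{main}
Assume GCH. Let $\theta\le\lambda_0\le\lambda_1\le\lambda_2\le\kappa$ be regular uncountable cardinals and let $k\in\{0,1,2,3\}$. If $k<3$, assume $\lambda_k>\aleph_1$. Then in some ccc extension
\[
\begin{aligned}
\add(\cM)=\cof(\cM)&=\theta,\\
\cov(H_\iota)&=\lambda_\iota &&(\iota<3),\\
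\prt(H_\iota)&=\lambda_\iota &&(\iota<k),\\
\prt(H_\iota)&=\kappa &&(k\le\iota<3),\\
2^{\aleph_0}&=\kappa.
\end{aligned}
\]
In this extension $\cov(G)\le\cov(E_0)$ and $\prt(G)\le\prt(E_0)$ for every locally countable analytic graph $G$, with equality when $G$ is a non-smooth countable Borel equivalence relation.
\end{theorem}

The cases $k=3$ and $k=0$ give the two constellations in the abstract. Taking $k=0$ and $\lambda_0=\lambda_2$, and using Fact \ref{known}, we also get the following.

\begin{corollary}
Assume GCH and let $\aleph_1<\lambda\le\kappa$ be regular. In some ccc extension, every locally countable analytic graph $G$ without a countable Borel coloring has $\cov(G)=\lambda$ and $\prt(G)=2^{\aleph_0}=\kappa$.
\end{corollary}

The rest of this section proves Theorem \ref{main}. We begin with the iterands.

\begin{definition}\
\begin{itemize}
\item[(D1)] Let $G$ be an $F_\sigma$ graph on $2^\omega$ with countable components, and let $X\subseteq2^\omega$. Besides a largest element, $\bbK(G,X)$ consists of the pairs $(n,F)$, where $n<\omega$ and $F\subseteq X$ is finite, nonempty and $G$-independent. We put
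\[ (n',F')\le(n,F)\iff n'\ge n,\quad F'\supseteq F,\quad F'\rest n=F\rest n. \]
The \emph{stem} of $(n,F)$ is $F\rest n$. The generic closed set $K$ is the intersection of the sets $[F\rest n]$ over $(n,F)$ in the generic filter. If $X=\emptyset$, we let $K=\emptyset$.
\item[(D2)] Hechler forcing consists of the pairs $(u,F)$, with stem $u\in\omega^{<\omega}$ and finite $F\subseteq\omega^\omega$. Here $(u',F')\le(u,F)$ if $u'\supseteq u$, $F'\supseteq F$, and $u'(n)\ge f(n)$ whenever $f\in F$ and $|u|\le n<|u'|$.
\end{itemize}
\end{definition}

Two Hechler conditions with the same stem are compatible. Two conditions $(n,F),(n,F')$ of $\bbK(G,X)$ with the same stem are compatible provided $F\cup F'$ is independent.

\begin{claim}\label{basic}\
\begin{enumerate}
\item $\bbK(G,X)$ is $\sigma$-centered.
\item $K$ is $G$-independent, also in all further extensions.
\item A condition $(n,F)$ is in the generic filter iff $F\subseteq K$ and $K\rest n=F\rest n$.
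\item $K$ is disjoint from every ground model closed set that misses $X$. If $X\cap X'=\emptyset$, the two closed sets added by $\bbK(G,X)\times\bbK(G,X')$ are disjoint.
\item The closed sets added by the finite support product of $\omega$ copies of $\bbK(G,X)$ cover $X$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) For each component of $G$, take the countable discrete space of its finite independent subsets. The product of these at most $2^{\aleph_0}$ spaces is separable. A countable dense subset yields independent sets $Z_m$ $(m<\omega)$ such that each finite independent set lies in some $Z_m$. The conditions with a given stem and with $F\subseteq Z_m$ form a centered set.

(2) Write $G=\bigcup_mG^m$ with each $G^m$ closed. Given $(n,F)$ and $m$, for all large $n'$ the extension $(n',F)$ satisfies $([u]\times[v])\cap G^m=\emptyset$ for distinct $u,v\in F\rest n'$. The generic filter contains such conditions for each $m$ and arbitrarily large $n'$.

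(3) The forward direction is clear. Conversely, let $(n',F')$ be in the filter with $n'\ge n$. By (2), $(n',F\cup F')$ is a condition, and it extends both $(n,F)$ and $(n',F')$. So $(n,F)$ is compatible with every member of the generic filter, and belongs to it.

(4) If $F$ misses a closed set $C$, then so does $[F\rest n']$ for large $n'$. If $F\cap F'=\emptyset$, then $F\rest n'\cap F'\rest n'=\emptyset$ for large $n'$. Apply genericity.

(5) Any point of $X$ can be put into a copy not yet used by a given condition.
\end{proof}

\begin{definition}
For $\iota<3$ we fix a linear order $I_\iota$ of cofinality $\lambda_\iota$ with least element $0$.
\begin{itemize}
\item[(D3)] If $\iota\ne k$, let $I_\iota=\lambda_\iota$.
\item[(D4)] If $k<3$, let $L$ be the saturated dense linear order without endpoints of size $\kappa$, which exists by GCH. Fix a strictly increasing $\lambda_k$-sequence in $L$. Let $I_k$ consist of the points below some term of this sequence, together with a new least element $0$.
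\end{itemize}
\end{definition}

\begin{observation}\label{order}
Let $k<3$, let $\langle j_\gamma:\gamma<\omega_1\rangle$ be strictly increasing in $I_k$, and let $W\subseteq I_k$ with $|W|<\kappa$. There is $j^*\in I_k\setminus\{0\}$ such that, for every countable $A\subseteq W$ and all sufficiently large $\gamma$, some automorphism of $I_k$ fixes $A$ pointwise and sends $j^*$ to $j_\gamma$.
\end{observation}

\begin{proof}
Since $\lambda_k>\aleph_1$, the sequence has an upper bound $b\in I_k$. By saturation, choose $j^*$ above all $j_\gamma$ and below all upper bounds of the sequence that lie in $W\cup\{b\}$. If $A\subseteq W$ is countable and $\gamma$ is large, then $A\cap[j_\gamma,j^*]=\emptyset$. By saturation again, $j_\gamma$ and $j^*$ lie in an open interval disjoint from $A$, with endpoints in $I_k\setminus\{0\}$. This interval is itself saturated of size $\kappa$, so it has an automorphism sending $j^*$ to $j_\gamma$. Extend it by the identity.
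\end{proof}

\begin{definition}\label{iteration}
Let $I=I_0\times I_1\times I_2$ and $I^\iota=\{s\in I:s_l=0\text{ for all }l>\iota\}$. We define a set of coordinates $T=\bigcup_{\xi<\theta}T_\xi$, each coordinate $t$ having a \emph{profile} $s(t)\in I$.
\begin{itemize}
\item[(D5)] $T_0=I\times\kappa$. The coordinate $(s,\alpha)$ has profile $s$, and adds a Cohen real.
\item[(D6)] For $0<\xi<\theta$, the set $T_\xi$ consists of one \emph{Hechler coordinate}, of profile $(0,0,0)$, and the \emph{piece coordinates} $(\xi,\iota,s,n)$, where $\iota<3$, $s\in I^\iota$ and $n<\omega$. Such a coordinate has \emph{type} $\iota$ and profile $s$.
\end{itemize}
We define a finite support iteration $\langle\bbP_\xi:\xi\le\theta\rangle$, where $\bbP_\xi$ uses the coordinates in $T_{<\xi}=\bigcup_{\eta<\xi}T_\eta$. Write $V_\xi$ for its extension, and $g_t$ for the generic real or closed set at $t$, viewed as a point of a Polish space. For $S\subseteq T$ in $V$ put
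\[ R(S)=\{f(g\rest A):A\subseteq S\text{ countable},\ f\text{ a Borel map into }2^\omega,\ A,f\in V\}. \]
\begin{itemize}
\item[(D7)] For $0<\xi<\theta$ and $s\in I^\iota$, define in $V_\xi$
\[ R^\iota_\xi(s)=R(\{t\in T_{<\xi}:s(t)_l\le s_l\text{ for all }l\le\iota\}). \]
Let $U^\iota_\xi$ be the union of the closed sets $g_t$ over all piece coordinates $t\in T_{<\xi}$ of type $\iota$. Put
\[
X_{\xi,\iota,s}=
\begin{cases}
R^\iota_\xi(s)&\text{if }\iota\ge k,\\[2pt]
R^\iota_\xi(s)\setminus\Big(U^\iota_\xi\cup\bigcup\{R^\iota_\xi(s'):s'\in I^\iota,\ s'<_{\rm lex}s\}\Big)&\text{if }\iota<k.
\end{cases}
\]
For $\iota<k$, the lexicographic order well-orders $I^\iota$.
\item[(D8)] $\bbP_1$ is the finite support product of the Cohen forcings $2^{<\omega}$ indexed by $T_0$. At stage $\xi>0$ we force over $V_\xi$ with the finite support product, indexed by $T_\xi$, of Hechler forcing at the Hechler coordinate and $\bbK(H^+_\iota,X_{\xi,\iota,s})$ at $(\xi,\iota,s,n)$. Let $\bbP=\bbP_\theta$.
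\end{itemize}
\end{definition}

We work with the usual dense set of conditions whose stems are decided. Thus $p$ is a finite partial function on $T$. For $t\in T_0$, its entry $p(t)$ is in $2^{<\omega}$. For $t\in T_\xi$ with $\xi>0$, the entry is a ground model stem together with finitely many nice $\bbP_\xi$-names for reals, and $p\rest\xi:=p\rest T_{<\xi}$ forces these to form a condition with that stem.

It suffices to verify the following statements.
\begin{itemize}
\item[$(\circledast)_1$] $\bbP$ is ccc and forces $2^{\aleph_0}=\kappa$ and $\add(\cM)=\cof(\cM)=\theta$.
\item[$(\circledast)_2$] $\bbP$ forces $\cov(H_\iota^+)\le\lambda_\iota$ for $\iota<3$, and $\prt(H_\iota^+)\le\lambda_\iota$ for $\iota<k$.
\item[$(\circledast)_3$] $\bbP$ forces $\cov(H_\iota)\ge\lambda_\iota$ for $\iota<3$.
\item[$(\circledast)_4$] If $k<3$, then $\bbP$ forces $\prt(H_k)\ge\kappa$.
\end{itemize}
Indeed, the theorem follows from these by Fact \ref{known} and monotonicity under Borel homomorphisms.

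\begin{claim}\label{support}
Clause $(\circledast)_1$ holds. Moreover, for $1\le\xi\le\theta$:
\begin{enumerate}
\item for each $p\in\bbP_\xi$ there are a countable $A\subseteq T_{<\xi}$ and a Borel set $E$ in $V$ such that $p$ is in the generic filter iff $g\rest A\in E$;
\item for each $\bbP_\xi$-name $\dot x$ for a real there are a countable $A\subseteq T_{<\xi}$ and a Borel function $f$ in $V$ such that $\Vdash\dot x=f(\dot g\rest A)$.
\end{enumerate}
\end{claim}

We call such an $A$ a \emph{support}. A support of a name for a Borel set is a support of a name for its code.

\begin{proof}
Finite support products of $\sigma$-centered forcings are ccc, so $\bbP$ is ccc. We prove (1) and (2) by induction on $\xi$. Whether an entry $p(t)$ lies in the generic filter at $t$ is a Borel statement about $g_t$ and the finitely many reals named in $p(t)$. This is Claim \ref{basic}(3) for piece coordinates, and is clear for the others. So (1) follows from (2) at earlier stages. Then (2) follows, since a name for a real is determined by countably many conditions.

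There are $\kappa$ Cohen coordinates and $|T|^{\aleph_0}=\kappa$, so $2^{\aleph_0}=\kappa$ is forced. Every set of fewer than $\theta$ reals lies in some $V_\xi$ with $\xi<\theta$, and both dominating and Cohen reals are added over each $V_\xi$. Hence $\mathfrak b=\mathfrak d=\cov(\cM)=\operatorname{non}(\cM)=\theta$, which gives $\add(\cM)=\cof(\cM)=\theta$.
\end{proof}

\begin{claim}
Clause $(\circledast)_2$ holds.
\end{claim}

\begin{proof}
Fix $\iota$ and put $B_{\xi,s}=\bigcup_{n}g_{(\xi,\iota,s,n)}$. By Claim \ref{basic}, this is a countable union of closed $H_\iota^+$-independent sets, and it contains $X_{\xi,\iota,s}$. Each real $x$ belongs to some $V_\xi$ with $0<\xi<\theta$. As the orders $I_l$ have uncountable cofinality, Claim \ref{support} gives $x\in R^\iota_\xi(s)$ for all sufficiently large $s\in I^\iota$.

If $\iota\ge k$, take a coordinatewise cofinal set $J\subseteq I^\iota$ of size $\lambda_\iota$. The sets $B_{\xi,s}$ with $s\in J$ cover $2^\omega$, and there are at most $\theta\cdot\lambda_\iota=\lambda_\iota$ of them.

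Suppose $\iota<k$, so that $|I^\iota|=\lambda_\iota$. Given $x\in V_\xi$, let $s$ be lexicographically least with $x\in R^\iota_\xi(s)$. Either $x\in U^\iota_\xi$ or $x\in X_{\xi,\iota,s}$, so the sets $B_{\xi,s}$ cover $2^\omega$. They are pairwise disjoint by Claim \ref{basic}(4): the sets $X_{\xi,\iota,s}$ at one stage are pairwise disjoint, and each of them misses all closed sets of type $\iota$ added earlier. Splitting each $B_{\xi,s}$ into countably many independent Borel sets gives the required partition.
\end{proof}

For the lower bounds we use two kinds of symmetries.

\begin{definition}\
\begin{itemize}
\item[(D9)] If $k<3$, an automorphism $\varphi$ of $I_k$ permutes $T$ by replacing the entry $s_k$ of each profile with $\varphi(s_k)$. Since $\varphi(0)=0$, this preserves stages and types. We call it an \emph{order symmetry}.
\item[(D10)] Fix $c\in T_0$. A \emph{flip at $c$} is a pair $\pi$ consisting of a finite set $e(\pi)\subseteq\omega$ and a permutation of $T$. The permutation may change the last entry $n$ of piece coordinates $(\xi,\iota,s,n)$, and changes nothing else. The flips at $c$ form a group, with $e(\pi\rho)=e(\pi)\mathbin{\triangle}e(\rho)$.
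\end{itemize}
\end{definition}

\begin{claim}\label{symmetry}
Each order symmetry or flip $\pi$ induces an automorphism of every $\bbP_\xi$. It moves the entry at $t$ to $\pi t$, applies $\pi$ to the names in it, and keeps its stem; the only exception is that a flip at $c$ replaces $p(c)$ by $p(c)+e(\pi)$. It is forced that $\pi\dot g_t=\dot g_{\pi t}$, except that $\pi\dot g_c=\dot g_c+e(\pi)$ for a flip at $c$.
\end{claim}

\begin{proof}
Use induction on $\xi$. The initial and limit steps are clear. Suppose the claim holds for $\bbP_\xi$. Reindexing coordinates and flipping finitely many digits are ground model Borel bijections, so $\pi$ sends the name for $R(S)$ to a name for $R(\pi[S])$, for $S\subseteq T_{<\xi}$.

A flip preserves all the sets of coordinates used in (D7), so it fixes each $\dot X_{\xi,\iota,s}$ up to forced equality. An order symmetry also preserves these sets when $\iota<k$, and in that case it fixes the coordinates of type $\iota$. When $\iota\ge k$, it sends $\dot X_{\xi,\iota,s}$ to a name for $X_{\xi,\iota,\pi s}$. In every case $\pi$ sends the iterand at $t\in T_\xi$ to the iterand at $\pi t$, and the claim for $\bbP_{\xi+1}$ follows.
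\end{proof}

In particular, if $\pi$ neither moves nor flips any coordinate in a support of $\dot x$, then $\Vdash\pi\dot x=\dot x$. Under the same assumption on a support of $p$, the conditions $p$ and $\pi p$ are equivalent.

The next claim is the central step. Fix $\iota<3$, a point $j\in I_\iota\setminus\{0\}$, and $c\in T_0$ with $s(c)_\iota=j$. Call $t\in T$ \emph{low} if $s(t)_\iota<j$. All Hechler coordinates and all piece coordinates of type less than $\iota$ are low, and $c$ is not. Let $\Gamma$ be the group of flips at $c$ that fix every low coordinate.

\begin{claim}\label{rec}
For $1\le\xi\le\theta$ the following holds.
\begin{itemize}
\item[$(*)_\xi$] For every $p\in\bbP_\xi$ there are $\pi\in\Gamma$ and $q\in\bbP_\xi$ with $q\le p,\pi p$ such that $q\Vdash(\dot g_c,\pi\dot g_c)\in H_\iota$.
\end{itemize}
\end{claim}

The difficulty is that pieces of smaller type may contain reals that are moved by $\Gamma$. We deal with these first.

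\begin{sclaim}\label{key}
Suppose $\iota>0$ and $(*)_\xi$ holds. Let $p\in\bbP_\xi$ and let $\dot x_1,\dots,\dot x_m$ be $\bbP_\xi$-names for elements of $2^\omega$. Then $\pi$ and $q$ in $(*)_\xi$ can be chosen so that also
\[ q\Vdash(\dot x_i,\pi\dot x_i)\notin H_{\iota-1}\quad\text{for all }i\le m. \]
\end{sclaim}

\begin{proof}
Call $\pi\in\Gamma$ a \emph{step} if $|e(\pi)|=1$ in the case $\iota=1$, and if $e(\pi)\ne\emptyset$ in the case $\iota=2$. This is equivalent to $(\dot g_c,\pi\dot g_c)\in H_\iota$ being forced. Suppose the subclaim fails, so $m\ge1$. Then for all $\rho,\rho'\in\Gamma$,
\begin{equation}\label{conflict}
\text{if $\rho^{-1}\rho'$ is a step and $q\le\rho p,\rho'p$, then }q\Vdash\exists i\ (\rho\dot x_i,\rho'\dot x_i)\in H_{\iota-1}.
\end{equation}
Indeed, otherwise some extension of $\rho^{-1}q$ would witness the subclaim with $\pi=\rho^{-1}\rho'$.

Let $N=2m$ and $q_0=p$. Using $(*)_\xi$, choose successively steps $\pi_1,\dots,\pi_N$ and conditions
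\[ q_h\le q_{h-1},\ \pi_hq_{h-1}\qquad(1\le h\le N), \]
with $q_h(c)$ of length greater than $\max e(\pi_h)$. We are free to strengthen $q_h$ before choosing $\pi_{h+1}$. As $q_{h-1}$ and $\pi_hq_{h-1}$ are compatible, $e(\pi_h)$ misses the domain of $q_{h-1}(c)$. Hence the sets $e(\pi_h)$ are pairwise disjoint. For $\eps=\langle\eps_1,\dots,\eps_h\rangle\in2^h$ put $\rho_\eps=\pi_h^{\eps_h}\cdots\pi_1^{\eps_1}$. By induction on $h'$,
\begin{equation}\label{transport}
q_{h'}\le\pi_{h'}^{\eps_{h'}}\cdots\pi_{h+1}^{\eps_{h+1}}\,q_h\qquad(h\le h'\le N,\ \eps\in2^{h'}).
\end{equation}
In particular $q_h\le\rho_\eps p$ for all $\eps\in2^h$. In an extension by a generic filter containing $q_N$, write $x_i^\eps$ for the value of $\rho_\eps\dot x_i$, where $\eps\in2^N$.

\smallskip
\emph{Case $\iota=2$.} For distinct $\eps,\delta\in2^N$, the flip $\rho_\eps^{-1}\rho_\delta$ is a step. By \eqref{conflict}, $x_i^\eps$ and $x_i^\delta$ are $\bbG_1$-adjacent for some $i$. Take a $2$-coloring of $\bbG_1$ in the extension. Since $2^N>2^m$, there are $\eps\ne\delta$ such that $x_i^\eps$ and $x_i^\delta$ have the same color for every $i$. This is a contradiction.

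\smallskip
\emph{Case $\iota=1$.} Here we use the freedom to strengthen $q_h$, and also choose numbers $0=n_0<n_1<\dots<n_N$. For each $\eps\in2^{h-1}$, the flip $\rho_{\eps^\frown0}^{-1}\rho_{\eps^\frown1}=\rho_\eps^{-1}\pi_h\rho_\eps$ is a step. By \eqref{conflict} we can make $q_h$ decide an index $i=i(\eps)$ with
\[ (\rho_{\eps^\frown0}\dot x_i,\ \rho_{\eps^\frown1}\dot x_i)\in\bbG_0, \]
and decide the position where these two reals differ. Choose $n_h>n_{h-1}$ above all these positions. Then strengthen $q_h$ to decide $(\rho_\eps\dot x_i)\rest n_h$ for all $\eps\in2^h$ and $i\le m$.

Applying the automorphisms in \eqref{transport} to these decisions, we obtain the following for $\eps,\delta\in2^N$.
\begin{itemize}
\item[(a)] If $\eps,\delta$ have the same first $h$ entries, then $x_i^\eps\rest n_h=x_i^\delta\rest n_h$ for every $i$.
\item[(b)] If $\eps,\delta$ differ exactly in entry $h$, then for $i=i(\langle\eps_1,\dots,\eps_{h-1}\rangle)$ the reals $x_i^\eps,x_i^\delta$ are $\bbG_0$-adjacent. They differ at a position below $n_h$, and by (a) this position is at least $n_{h-1}$.
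\end{itemize}
Give each edge of the $N$-dimensional cube the color $i$ from (b). The cube has $2^N$ vertices and $N2^{N-1}=m2^N$ edges. So some color $i$ occurs on at least $2^N$ edges, and there is a cycle of that color. The map $\eps\mapsto x_i^\eps$ sends this cycle to a closed walk in $\bbG_0$. Consecutive edges of the cycle have different directions, so by (b) their images change different digits. Thus the walk never immediately retraces an edge. This is impossible, as $\bbG_0$ is acyclic.
\end{proof}

\begin{proof}[Proof of Claim \ref{rec}]
We use induction on $\xi$. For $\xi=1$, extend $p$ to $q$ with $q(c)=\mathfrak s_n$ for some $n$, and take $\pi\in\Gamma$ with $e(\pi)=\{n\}$. Then $q=\pi q\le p,\pi p$, and $q$ forces $(\dot g_c,\pi\dot g_c)\in\bbG_0\subseteq H_\iota$. Limit steps are immediate, as conditions have finite domains.

Assume $(*)_\xi$ and let $p\in\bbP_{\xi+1}$. It suffices to find $\pi$ and $q$ for some extension of $p$. We may therefore arrange the following at each piece coordinate $t=(\xi,\iota',s,n)$ in $\dom(p)$.
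\begin{itemize}
\item[(i)] If $t$ is low and $\iota'\ge\iota$, all names in $p(t)$ have supports consisting of low coordinates.
\item[(ii)] If $\iota'<\iota$, then $p(t)$ has exactly one name $\dot x_u$ for each node $u$ of its stem, with $p\rest\xi\Vdash u\subseteq\dot x_u$. Moreover, $[u]\times[v]$ contains no $H_{\iota'}$-edge for distinct nodes $u,v$ of the stem.
\end{itemize}
For (i), note that $X_{\xi,\iota',s}\subseteq R^{\iota'}_\xi(s)$, and the coordinates used to define the latter set have $\iota$-th profile entry at most $s_\iota<j$. So we extend $p\rest\xi$ to decide representations of the finitely many reals involved. For (ii), lengthen the stem, using that $H_{\iota'}$ is closed off the diagonal, and extend $p\rest\xi$ to decide the new stem.

Let $\dot x_1,\dots,\dot x_m$ list the names at all coordinates covered by (ii). Apply Subclaim \ref{key} to $p\rest\xi$ and these names, or just $(*)_\xi$ if $\iota=0$. We get $\pi\in\Gamma$ and $q\le p\rest\xi,\pi(p\rest\xi)$. Changing $\pi$ on $T_\xi$ does not affect its action on $\bbP_\xi$. So we may assume that $\pi$ sends every non-low coordinate of $\dom(p)\cap T_\xi$ outside $\dom(p)$.

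Now every $t\in T_\xi\cap\dom(p)\cap\dom(\pi p)$ is low, and $p(t)$ and $(\pi p)(t)$ have the same stem. We check that $q$ forces them to be compatible. At the Hechler coordinate this is automatic. In case (i), the two entries name the same finite set. In case (ii), the union of the two finite sets is independent. Indeed, there is no edge between different nodes of the stem, and the only points above a node $u$ are $\dot x_u$ and $\pi\dot x_u$, which $q$ forces to be nonadjacent in $H_{\iota-1}\supseteq H_{\iota'}$.

Hence $q$ extends to a condition of $\bbP_{\xi+1}$ below both $p$ and $\pi p$, and $(*)_{\xi+1}$ holds.
\end{proof}

\begin{claim}\label{avoid}
Let $c\in T_0$ with $s(c)_\iota>0$. Suppose $\dot B$ is a name for a Borel set with a support $A$ such that $s(t)_\iota<s(c)_\iota$ for all $t\in A$. Then no condition forces that $\dot B$ is $H_\iota$-independent and contains $\dot g_c$. Consequently, $(\circledast)_3$ holds.
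\end{claim}

\begin{proof}
Suppose $p$ forces this, and take $\pi,q$ from $(*)_\theta$. As $A$ consists of low coordinates, $\Vdash\pi\dot B=\dot B$. So $\pi p\Vdash\pi\dot g_c\in\dot B$. Then $q$ forces that $\dot B$ contains an $H_\iota$-edge, a contradiction.

Given fewer than $\lambda_\iota$ names for Borel sets, the $\iota$-th profile entries of the coordinates in their supports are bounded in $I_\iota$. Choose $c$ with $s(c)_\iota$ above them all. Then $g_c$ lies in none of those sets that are $H_\iota$-independent.
\end{proof}

\begin{claim}\label{nopar}
Clause $(\circledast)_4$ holds.
\end{claim}

\begin{proof}
Suppose $\nu<\kappa$ and $p$ forces that $\langle\dot B_\alpha:\alpha<\nu\rangle$ is a sequence of pairwise disjoint $H_k$-independent Borel sets covering $2^\omega$. Fix supports for $p$ and for each $\dot B_\alpha$. Let $W_p,W_\alpha\subseteq I_k$ be the countable sets of $k$-th profile entries occurring in these supports, and let $W=W_p\cup\bigcup_{\alpha<\nu}W_\alpha$. Then $|W|<\kappa$.

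For $j\in I_k\setminus\{0\}$, let $c_j=(s,0)\in T_0$, where $s_k=j$ and the other entries of $s$ are $0$. Put
\[ S_j=\{\alpha<\nu:\text{some }q\le p\text{ forces }\dot g_{c_j}\in\dot B_\alpha\}. \]
This set is nonempty because the $\dot B_\alpha$ cover. It is countable because they are disjoint and $\bbP$ is ccc. By Claim \ref{avoid}, if $\alpha\in S_j$, then $W_\alpha$ has an element $\ge j$.

Recursively choose a strictly increasing sequence $\langle j_\gamma:\gamma<\omega_1\rangle$ in $I_k\setminus\{0\}$ such that $j_\gamma$ lies strictly above $W_\alpha$ for every $\alpha\in\bigcup_{\delta<\gamma}S_{j_\delta}$. Then the sets $S_{j_\gamma}$ are pairwise disjoint.

Let $j^*$ be given by Observation \ref{order} for this sequence and $W$, and put
\[ A=W_p\cup\bigcup\{W_\alpha:\alpha\in S_{j^*}\}. \]
This is a countable subset of $W$. For each large enough $\gamma$, some order symmetry $\varphi$ fixes $A$ pointwise and sends $c_{j^*}$ to $c_{j_\gamma}$. Then $\varphi p$ is equivalent to $p$, and $\Vdash\varphi\dot B_\alpha=\dot B_\alpha$ for $\alpha\in S_{j^*}$. Applying $\varphi$ to the conditions that witness membership in $S_{j^*}$ gives $S_{j^*}\subseteq S_{j_\gamma}$. This holds for more than one $\gamma$, and $S_{j^*}\ne\emptyset$, contradicting disjointness.
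\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Partitions in the product model}\label{sprod}

We recall what we need from \cite[\S2]{PS}. The ground model satisfies CH. There are finite nonempty sets $C_i\subseteq2^{<\omega}$ such that $C_{2j+1}=\{\langle0\rangle,\langle1\rangle\}$ and
\begin{itemize}
\item[$(\dagger)$] for every $\langle u_i:i<2j\rangle\in\prod_{i<2j}C_i$ there is $u\in C_{2j}$ such that $u_0{}^\frown\cdots{}^\frown u_{2j-1}{}^\frown u$ is one of the $\mathfrak s_n$.
\end{itemize}
A condition of the forcing $\bbP^{\mathbf 0}$ is a sequence $p$ of nonempty sets $p_i\subseteq C_i$ with infinitely many \emph{full} indices $j$, that is, indices with $p_{2j}=C_{2j}$ and $p_{2j+1}=C_{2j+1}$. The order is coordinatewise inclusion.

The model is $V[\mathbf G]$, where $\mathbf G$ is generic for a countable support product. Its coordinates below $\lambda_0$ carry $\bbP^{\mathbf 0}$, those in $[\lambda_0,\lambda_1)$ carry Silver forcing, and the remaining ones carry $E_0$-forcing or Sacks forcing. Po\'or and Shelah prove that this product is proper, preserves cardinals, is $\omega^\omega$-bounding, and forces $\cov(\bbG_0)=\lambda_0$.

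\begin{theorem}\label{product}
If $\aleph_1<\lambda_0<\lambda_1$, then $\prt(\bbG_0)\ge\lambda_1>\cov(\bbG_0)$ in $V[\mathbf G]$.
\end{theorem}

Put $D=\prod_j(C_{2j}\times C_{2j+1})$ and let $\rho:D\to2^\omega$ be the continuous map given by concatenation. For $p\in\bbP^{\mathbf 0}$ let $[p]=\prod_j(p_{2j}\times p_{2j+1})$. For a Silver condition $p$, let $[p]\subseteq2^\omega$ be its set of branches. For $\gamma<\lambda_1$, write $\mathbf G_\gamma$ for the generic filter at $\gamma$, and $g_\gamma$ for the generic point, which lies in $D$ or in $2^\omega$. Let $V^\gamma$ be the extension by all coordinates other than $\gamma$.

\begin{claim}\label{cube}
Let $\gamma<\lambda_1$. Suppose that a Borel set $B\subseteq2^\omega$ and a continuous function $f$ are coded in $V^\gamma$, and that $f(g_\gamma)\in B$. Then some $p\in\mathbf G_\gamma$ satisfies $f(y)\in B$ for all $y\in[p]$.
\end{claim}

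\begin{proof}
From its code, represent $B$ as the projection of a closed subset of $2^\omega\times\omega^\omega$ coded in $V^\gamma$. A witness for $f(g_\gamma)\in B$ is bounded by a function in $V$. So $f(g_\gamma)$ lies in a compact set $C\subseteq B$ coded in $V^\gamma$. Some $p\in\mathbf G_\gamma$ forces this over $V^\gamma$. If a point of $[p]$ were mapped outside $C$, then so would be a basic neighborhood of it. Restricting $p$ to that neighborhood would give an extension forcing $f(\dot g_\gamma)\notin C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Suppose $\mathcal P$ is a partition of $2^\omega$ into fewer than $\lambda_1$ Borel $\bbG_0$-independent sets. Let $\mathcal P_0$ consist of the members of $\mathcal P$ that contain a real of $V$. By CH in $V$ and disjointness, $|\mathcal P_0|\le\aleph_1$. By properness, each real is added by countably many coordinates. So we can choose
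\begin{itemize}
\item $\alpha<\lambda_0$ such that every member of $\mathcal P_0$ is coded in $V^\alpha$;
\item $\beta\in[\lambda_0,\lambda_1)$ such that every member of $\mathcal P$ is coded in $V^\beta$.
\end{itemize}

Fix $o\in D\cap V$. For $h\in D$ and $a\in2^\omega$, let $h*a\in D$ agree with $h$ where $a(j)=1$ and with $o$ where $a(j)=0$. For $y\in2^\omega$ let $\widehat y(j)=y(0)+\dots+y(j)\bmod2$.

Let $B\in\mathcal P$ contain $\rho(g_\alpha*\widehat{g_\beta})$. Claim \ref{cube}, applied at $\beta$, gives a Silver condition $q\in V$ such that
\[ \rho(g_\alpha*\widehat y)\in B\quad\text{for all }y\in[q]. \]
Choose $y^0,y^1\in[q]\cap V$ that differ at exactly one position $n$, and put $a^i=\widehat{y^i}$. These reals lie in $V$, and $a^0(j)\ne a^1(j)$ for all $j\ge n$.

For any $p\in\bbP^{\mathbf 0}$, there is $i<2$ such that infinitely many full indices $j$ have $a^i(j)=0$. We can then extend $p$ by shrinking $p_{2j}\times p_{2j+1}$ to a singleton whenever $a^i(j)=1$. By genericity, some $p\in\mathbf G_\alpha$ has this last property for some $i$. For that $i$ we have $g_\alpha*a^i\in V$. Hence $B\in\mathcal P_0$, and $B$ is coded in $V^\alpha$.

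Put $a=a^{1-i}$. Since $\rho(g_\alpha*a)\in B$, Claim \ref{cube}, now applied at $\alpha$, gives $p'\le p$ such that
\[ \rho(h*a)\in B\quad\text{for all }h\in[p']. \]
Let $j\ge n$ be a full index of $p'$. Then $a^i(j)=0$, so $a(j)=1$. Take any $h\in[p']$. By $(\dagger)$ there is $u\in C_{2j}$ such that the concatenation of the first $j$ pairs of $h*a$, followed by $u$, is some $\mathfrak s_m$. Replacing $h(j)$ by $(u,\langle0\rangle)$ and by $(u,\langle1\rangle)$ gives two points of $[p']$. Their images have the form $\mathfrak s_m{}^\frown\langle0\rangle^\frown z$ and $\mathfrak s_m{}^\frown\langle1\rangle^\frown z$. So $B$ contains a $\bbG_0$-edge, a contradiction.
\end{proof}

\begin{problem}
Is $\cov(\bbG_0)<\prt(\bbG_0)<2^{\aleph_0}$ consistent? Can the six invariants in Theorem \ref{main} be pairwise different?
\end{problem}

\begin{problem}
What are the exact values of $\prt(\bbG_0)$, $\prt(\bbG_1)$ and $\prt(E_0)$ in the product model? Does Theorem \ref{main} extend to singular cardinals?
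\end{problem}

\end{document}
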